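\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\rm in}}
\newcommand{\nt}{n_{\rm tot}}

\begin{document}
\title[Poiseuille flow, non-slip walls and the sharp amplitude]
{Suppression of blow-up in the Patlak-Keller-Segel-Navier-Stokes system via the
Poiseuille flow: non-slip walls and the sharp scaling of the amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multi-species parabolic-elliptic Patlak-Keller-Segel-Navier-Stokes
system near the Poiseuille flow $(A(1-y^2),0)$ in $\T\times(-1,1)$. Under the
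non-slip boundary condition, we prove that solutions of arbitrary mass are global if
$A\ge C(1+\|n_\ini\|_{L^2}^3+\|u_\ini\|_{H^1}^4)$, where $C$ depends on the data only
through the mass. The exponent $3$ is optimal. Under the Navier-slip condition, the
velocity perturbation may be as large as a small multiple of $A$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega=\T\times\I$, where $\T=\R/2\pi\mathbb Z$ and $\I=(-1,1)$. We are concerned with
the Patlak-Keller-Segel-Navier-Stokes (PKS-NS) system for $m\ge1$ species,
\begin{equation}\label{full}
\left\{\begin{aligned}
&\partial_tn_j+v\cdot\nabla n_j=\Delta n_j-\chi_j\nabla\cdot(n_j\nabla c),\qquad j=1,\dots,m,\\
&-\Delta c+c=\nt:=n_1+\dots+n_m,\\
&\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+\nt\nabla\phi,\qquad \nabla\cdot v=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell densities $n=(n_1,\dots,n_m)$, the chemoattractant $c$, the
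velocity $v$ and the pressure $P$. The sensitivities $\chi_j\in\R$ and the potential
$\phi\in W^{1,\infty}(\Omega)$ are given.

Without fluid, a concentrated population of mass $M$ and sensitivity $\chi_1$ collapses
when $\chi_1M>8\pi$; see Nagai \cite{Nagai}. Kiselev-Xu \cite{KX} prevented the collapse by
prescribed mixing flows, and Bedrossian-He \cite{BH} by prescribed shear flows. For the
coupled system on $\T\times\R$, Zeng-Zhang-Zi \cite{ZZZ} and Chen-Cui-Wang-Zhang \cite{CCWZ}
used the Couette flow, while Li-Xiang-Xu \cite{LXX} used the Poiseuille flow with small
initial vorticity. Chen-Wang-Yang \cite{CWY} obtained a quantitative result for the Couette
flow on $\R^2$. Non-slip walls were considered in \cite{CWW,CWWWY} for the
three-dimensional Couette flow.

The closest work is that of Cui-Wang \cite{CW}. For $m=2$ and $\phi=y$, they proved that a
strong Poiseuille flow in $\Omega$ suppresses blow-up if the velocity perturbation obeys the
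Navier-slip condition, and they left the non-slip case open \cite[Remark 1]{CW}.

Non-slip walls create boundary layers, which destabilize the Poiseuille flow for long
waves \cite{GGN}. Linear stability outside that range, for symmetric modes, is due to
Almog-Helffer \cite{AH}; see also \cite{CDLZ} for the three-dimensional periodic channel.
For the Navier-Stokes equations alone in $\Omega$, Chen-Li-Shen-Zhang \cite{CLSZ} proved
stability under perturbations of size $A^{1/3}$ in $H^5$, in our units. For Navier-slip walls
we refer to Ding-Lin \cite{DL1,DL2} and Chen \cite{Chen}.

Put $U(y)=1-y^2$, $v=(AU,0)+u$ and $P=-2Ax+p$, with $p$ periodic in $x$ and $u=(u^1,u^2)$.
Then \eqref{full} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn_j+AU\partial_xn_j+u\cdot\nabla n_j=\Delta n_j-\chi_j\nabla\cdot(n_j\nabla c),
\qquad -\Delta c+c=\nt,\\
&\partial_tu+AU\partial_xu-2Ayu^2e_1+u\cdot\nabla u+\nabla p=\Delta u+\nt\nabla\phi,
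\qquad\nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
At $y=\pm1$ we impose either $n_j=c=0$ for all $j$, or $\partial_yn_j=\partial_yc=0$ for all
$j$. All our results hold for both choices. The velocity satisfies one of
\begin{align}
u&=0\quad\text{at }y=\pm1&&\text{(non-slip)},\label{noslip}\\
u^2=\partial_yu^1&=0\quad\text{at }y=\pm1&&\text{(Navier-slip)}.\label{slip}
\end{align}

We call the data \emph{admissible} if $0\le n_{j,\ini}\in L^2$, $\sum_j\int n_{j,\ini}\le M$,
and $u_\ini\in H^1$ is divergence free, with $u_\ini=0$ on the walls in case \eqref{noslip}
and $u^2_\ini=0$ on the walls in case \eqref{slip}. We take the standard local theory for
granted. There is a unique maximal solution, with
\[
n\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad u\in C([0,T];H^1)\cap L^2(0,T;H^2)
\qquad(T<T_*).
\]
The densities stay nonnegative and their masses do not increase. If $T_*<\infty$, then
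$\|n(t)\|_{L^2}$ is unbounded as $t\to T_*$, because in two dimensions a force in $L^2L^2$
keeps $u$ in $H^1$. Throughout, we write
\[
E=1+\|n_\ini\|_{L^2}.
\]

Our main theorem settles the non-slip case.

\begin{theorem}\label{thm1}
Assume \eqref{noslip}. There is a constant $C_*$, depending only on $m$, $M$,
$\max|\chi_j|$ and $\|\nabla\phi\|_{L^\infty}$, such that for all admissible data and all
\[
A\ge C_*\big(E^3+\|u_\ini\|_{H^1}^4\big),
\]
the solution of \eqref{sys} is global and
\begin{equation}\label{bound}
\|n(t)\|_{L^2}\le C_*\min\{E,\,1+t^{-1/2}\}\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

For Navier-slip walls, the threshold is linear in the velocity perturbation.

\begin{theorem}\label{thm2}
Assume \eqref{slip}. The conclusions of Theorem \ref{thm1} hold whenever
\[
A\ge C_*\big(E^3+E^{9/4}\|u_\ini\|_{H^1}\big).
\]
\end{theorem}

In neither theorem can $E^3$ be replaced by a smaller power of $E$.

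\begin{theorem}\label{thm3}
Assume \eqref{noslip} or \eqref{slip}, and let $\chi_1M>8\pi$. There is a constant $C$ such
that, for every sufficiently large $A$, there are smooth admissible data of mass $M$, with
$u_\ini=0$ and $E^3\le CA$, for which the following hold.
\begin{itemize}
\item[(i)] If $\nabla\phi=0$, the solution blows up, and $T_*\le A^{-2/3}$.
\item[(ii)] For general $\phi$, we have $\|n(t)\|_{L^2}>A^{1/2}$ at some time $t\le A^{-2/3}$.
In particular \eqref{bound} fails.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm2} contains Theorems 1.1 and 1.2 of \cite{CW}. The proof there (we use
the arXiv version) requires $A$ to exceed at least the tenth power of
$\|n_\ini\|_{L^\infty}+\|(\omega_\ini)_{\neq}\|_{L^2}$. Here, for a fixed initial density,
$u_\ini$ may be a fixed fraction of the Poiseuille flow itself. If $n_\ini\in L^\infty$, then
$n$ is uniformly bounded: \eqref{bound} bounds $\nabla c$ in $L^\infty L^4$, and the
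Moser-Alikakos iteration of \cite[Section 5]{CW} applies.
\end{remark}

\begin{remark}
Optimality refers to the power of $E$ at fixed mass. We do not claim that the dependence on
$M$ or on $u_\ini$ is optimal. When $n=0$, Theorem \ref{thm1} allows perturbations that are
rougher than those of \cite{CLSZ}, but smaller. When $\nabla\phi\ne0$, Theorem \ref{thm3}
proves growth of the norm, not blow-up.
\end{remark}

Section \ref{s2} reduces Theorems \ref{thm1} and \ref{thm2} to a bootstrap statement.
Section \ref{s3} contains the linear theory, and Section \ref{s4} the nonlinear estimates.
The bootstrap is closed in Section \ref{s5}, and Theorem \ref{thm3} is proved in Section \ref{s6}.

\medskip
\noindent\textbf{Notations}:
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm, on $\Omega$ or on $\I$, and $L^qL^p=L^q_tL^p$.
\item We write $f=\sum_kf_k(y)e^{ikx}$, $f_{\neq}=f-f_0$,
$f^{>K}=\sum_{|k|>K}f_ke^{ikx}$ and $f^{\le K}=f-f^{>K}$. The index $j$ in $n_j$ always
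labels the species. The vorticity is $\omega=\partial_yu^1-\partial_xu^2$.
\item For $k\ge1$, let $\Delta_k=\partial_y^2-k^2$, inverted with Dirichlet conditions. Let
$(f,g)_1=\int(f'\bar g'+k^2f\bar g)\,dy$, let $|\cdot|_1$ be the associated norm on
$H^1_0(\I)$, and let $|\cdot|_{-1}$ be its dual norm.
\item The constants in $\lesssim$ are absolute in Sections \ref{s3} and \ref{s41}. Afterwards
they may depend on $m$, $M$, $\chi_j$ and $\|\nabla\phi\|_{L^\infty}$.
\end{itemize}

\section{Methodology}\label{s2}
Let $\beta(t)=0$ in case \eqref{noslip}, and let $\beta(t)$ be the mean of $u^1$ over $\Omega$
in case \eqref{slip}. Put $\tilde u=u-\beta e_1$. Our bootstrap hypothesis is
\begin{equation}\label{boot}
\sup_{0\le t\le T}\|\tilde u(t)\|_{L^8}\le C_1^{-1}AE^{-9/4},
\end{equation}
where $C_1$ is the constant of Lemma \ref{density}.

\begin{proposition}\label{main}
Under the assumptions of Theorem \ref{thm1} or Theorem \ref{thm2}, let $T<T_*$ satisfy
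\eqref{boot}. Then \eqref{bound} holds on $(0,T]$, and \eqref{boot} holds with its right side
halved.
\end{proposition}

For large $C_*$, the inequality \eqref{boot} is strict at $T=0$. Since $\tilde u$ is
continuous in $L^8$, Proposition \ref{main} gives \eqref{bound} on $(0,T_*)$. Hence
$T_*=\infty$, and both theorems follow.

For the fluid, we split the linearized non-slip solution into a Navier-slip solution and
Airy boundary layers. This method is due to Chen-Li-Wei-Zhang \cite{CLWZ}, and it was
applied to the Poiseuille flow in \cite{CDLZ,CLSZ}. Lemmas \ref{damping}--\ref{layer} are
variants of resolvent estimates in those papers, and the use of coercivity between the two
critical points follows \cite{LWZ,CLSZ}. We give short proofs, and we state Lemmas
\ref{damping} and \ref{trace} as inequalities for arbitrary functions. They then apply to a
solution continued to negative times with reversed viscosity. This is why we need only
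$\omega_\ini\in L^2$, where \cite{CLSZ} uses $H^4$.

For the density, we do not separate zero and non-zero modes as in \cite{BH,ZZZ,CW}. When
$\|n\|\approx R$, we cut at a horizontal frequency $\eta R$ with $\eta$ small. Below it,
the dynamics is nearly one-dimensional and diffusion wins. Above it, the shear damps at a
rate at least $(A\eta R)^{1/2}$, which beats the aggregation rate $R^2$ when $A\gg R^3$.

\section{Time-space estimates}\label{s3}
\subsection{Statement of the estimates}
Consider the linear problem
\begin{equation}\label{lin}
\partial_tu+AU\partial_xu-2Ayu^2e_1-\Delta u+\nabla p=f,\qquad\nabla\cdot u=0,
\qquad u|_{y=\pm1}=0.
\end{equation}
On a time interval $(0,T)$, define
\[
\|u\|_X^2=\sup_t\Big(\|\omega_0\|^2+\sum_{k\ne0}|k|\,\|u_k\|_{L^\infty}^2\Big)
+\|\omega_0\|_{L^2L^2}^2+\sum_{k\ne0}(A|k|)^{1/2}\|\omega_k\|_{L^2L^2}^2 .
\]

\begin{proposition}\label{linear}
There is an absolute constant $A_0\ge8$ such that, for $A\ge A_0$ and divergence-free
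$u(0)\in H_0^1$, the solution of \eqref{lin} satisfies
$\|u\|_X\lesssim\|u(0)\|_{H^1}+\|f\|_{L^2L^2}$.
\end{proposition}

The second estimate is a subelliptic inequality in the spirit of \cite{ABN}. It needs no
boundary condition.

\begin{proposition}\label{mixing}
Let $J$ be a compact interval, $\beta\in C(J;\R)$, $f\in C(J;L^2)\cap L^2(J;H^1)$ and
$G\in L^2(J;L^2)$. Suppose that $\partial_tf+(AU+\beta)\partial_xf=\nabla\cdot G$ in
$J\times\Omega$. Then, for $K>0$ and $0<\delta\le1$,
\[
\|f^{>K}\|_{L^2L^2}\lesssim\delta\|\nabla f\|_{L^2L^2}+\frac{\|G\|_{L^2L^2}}{AK\delta^3}
+\frac{\|f\|_{L^\infty L^2}}{(AK\delta^2)^{1/2}}.
\]
\end{proposition}

\subsection{Estimates for the Rayleigh operator}
Here and in the next subsection, $k\ge1$ is real and $\psi=\Delta_k^{-1}w$. Integration by
parts and the Green function give $|\psi|_1=|w|_{-1}\le k^{-1}\|w\|$ and
\begin{equation}\label{ell}
\|(\psi',k\psi)\|_{L^\infty}\lesssim
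\min\big\{\|w\|_{L^1},\,|\psi|_1^{1/2}\|w\|^{1/2}\big\},\qquad
\|w\|^2\le|w|_1|\psi|_1\ \text{ if }w\in H_0^1.
\end{equation}
Let $V=y^2-\mu$ with $\mu\in\R$. Fix a smooth even function $\rho_0:\R\to[0,1]$, equal to $0$
on $[-1,1]$ and to $1$ outside $[-2,2]$.

\begin{lemma}\label{point}
Let $w,q\in H_0^1(\I)$ and $g=Vw-2q$. If $y_0\in\I$, $0<\delta\le\min\{|y_0|,2/k\}$ and
$|V(y_0)|\le8|y_0|\delta$, then
\[
|y_0|\delta\,|w(y_0)|+|q(y_0)|\lesssim
|y_0|\delta^{3/2}\|w'\|+\delta^{-3/2}|g|_{-1}+\delta^{1/2}\|q'\|.
\]
\end{lemma}
\begin{proof}
For $|y-y_0|\le\delta$ we have $|V|\lesssim|y_0|\delta$, $|w-w(y_0)|\le\delta^{1/2}\|w'\|$
and $|q-q(y_0)|\le\delta^{1/2}\|q'\|$. If $1-|y_0|\le\delta$, the boundary conditions
give the claim. Otherwise let $\theta=\theta_0((y-y_0)/\delta)$, where
$\theta_0\in C_c^\infty(-1,1)$ is even with integral $1$. Then
$|\theta'|_1+|\theta/\delta|_1\lesssim\delta^{-3/2}$ and $\int y\theta=y_0\delta$. The identity
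$-\int g\theta'=\int(Vw'+2yw-2q')\theta$ bounds $y_0\delta\,w(y_0)$. The identity
$\int g\theta/\delta=\int(Vw-2q)\theta/\delta$ then bounds $q(y_0)$.
\end{proof}

\begin{lemma}\label{damping}
Let $w,h\in H_0^1(\I)$, $0<\eps\le1$ and $Vw-2\psi=g+2h$. Then
\[
|\psi|_1\lesssim N:=\eps^{1/2}|w|_1+\eps^{-1/2}|g|_{-1}+|h|_1 .
\]
\end{lemma}
\begin{proof}
Let $K_0\ge8$ be an absolute constant, to be fixed at the end. Testing with $w$ gives
\[
\big|\,\|yw\|^2-\mu\|w\|^2+2|\psi|_1^2\,\big|\le N^2+2N|\psi|_1 .
\]
Since $|\psi|_1^2\le\|w\|^2\le\eps^{-1/2}N|\psi|_1$, this proves the claim if $\mu\ge4$ or
$\mu\le K_0^2\eps^{1/2}$.

Now let $\mu=b^2$ with $K_0\eps^{1/4}\le b\le2$. Define $\delta$ by $\eps=b\delta^3$, so that
$\delta/b\le K_0^{-4/3}$. If $k\delta>1$, then
$|\psi|_1\le k^{-2}|w|_1\le\delta^2|w|_1\le N$. So assume $k\delta\le1$. The constants below
do not depend on $K_0$. Extend functions of $H_0^1(\I)$ by zero to $\R$, and set
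\[
q=\psi+h,\qquad P=N+(\delta/b)^{1/2}|q|_1,\qquad Z=P^2+P|q|_1 .
\]

\emph{Step 1: a weak formulation.} Let $d(y)=\big||y|-b\big|$ and $\rho=\rho_0(d/\delta)$.
Lemma \ref{point} gives
\begin{equation}\label{crit}
b\delta|w|+|q|\lesssim b^{1/2}P\qquad\text{on }\{d\le2\delta\}.
\end{equation}
We have $|\rho/V|\lesssim(b\delta)^{-1}$ and $|(\rho/V)'|\lesssim b^{-1}(d+\delta)^{-2}$. For
$\zeta\in H_0^1(\I)$, Hardy's inequality at $\pm b$ therefore yields
\[
|\rho\zeta/V|_1\lesssim(b\delta)^{-1}\big(|\zeta|_1+\delta^{-1/2}\max|\zeta(\pm b)|\big).
\]
Testing $Vw-2q=g$ with $\rho\zeta/V$, we find
\[
(q,\zeta)_1+2\int\frac{\rho q\bar\zeta}{V}
=(h,\zeta)_1-\int(1-\rho)w\bar\zeta-\int\frac{g\rho\bar\zeta}{V}.
\]
By \eqref{crit} and $|g|_{-1}\le b^{1/2}\delta^{3/2}N$, it follows that
\begin{equation}\label{weak}
\Big|(q,\zeta)_1+2\int\frac{\rho q\bar\zeta}{V}\Big|
\lesssim P\big(|\zeta|_1+b^{-1/2}\max|\zeta(\pm b)|\big).
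\end{equation}
We shall also use that
\begin{equation}\label{pv}
\Big|\int\frac{\rho G}{V}\Big|\lesssim b^{-1/2}\|G'\|_{L^2(\R)}
\qquad\text{for }G\in H^1(\R)\text{ supported in }[-2b,2b].
\end{equation}
Indeed, on $(0,2b)$ the function $\rho/(y-b)$ is odd about $b$, and $G_1=G/(y+b)$ satisfies
$|G_1(y)-G_1(b)|\lesssim b^{-1}|y-b|^{1/2}\|G'\|_{L^2}$. The interval $(-2b,0)$ is symmetric.

\emph{Step 2: coercivity up to one direction.} Let $\ell$ be the continuous piecewise linear
function with nodes $\pm b,\pm2b$ which equals $q$ at $\pm b$ and vanishes for $|y|\ge2b$.
By \eqref{crit}, $\|\ell'\|_{L^2}+b^{-1/2}\|\ell\|_{L^\infty}\lesssim P$. Put $q_0=q-\ell$.
Then $G=|q|^2-|q_0|^2$ satisfies $\|G'\|_{L^2}\lesssim b^{1/2}Z$. Take $\zeta=q$ in
\eqref{weak}, apply \eqref{pv}, and recall that $0\le\rho\le1$ and $V>0$ for $|y|>b$. We get
\begin{equation}\label{coer}
k^2\|q\|^2+\int_{|y|>b}|q_0'|^2+\int_{-b}^b\Big(|q_0'|^2-\frac{2|q_0|^2}{|V|}\Big)\lesssim Z.
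\end{equation}
The eigenfunctions of $-f''=\kappa f/|V|$ in $H_0^1(-b,b)$ are the primitives of the
Legendre polynomials in $y/b$ of degree $l\ge1$, with $\kappa=l(l+1)=2,6,\dots$. They form an
orthogonal basis, and the first is a multiple of $V$. So the last integral in \eqref{coer} is
at least $\frac23\int_{-b}^b|(q_0-\alpha V)'|^2$ for some $\alpha\in\mathbb C$. Thus
$q=\alpha V1_{(-b,b)}+q_1$, with
\begin{equation}\label{q1}
k\|q\|+\|q_1'\|_{L^2(\R)}+b^{-1/2}\|q_1\|_{L^\infty(-2b,2b)}\lesssim Z^{1/2}.
\end{equation}

\emph{Step 3: the coefficient $\alpha$.} If $kb\ge\frac12$, then by \eqref{q1}
\[
|\alpha|b^{5/2}\lesssim\|q\|+\|q_1\|_{L^2(-b,b)}\lesssim bZ^{1/2}.
\]
If $kb<\frac12$, then $2b<1$. In \eqref{weak} we take the piecewise linear $\zeta$ equal to $1$
on $[-b,b]$ and to $0$ for $|y|\ge2b$. This gives
\[
\Big|2\alpha\int_{-b}^b\rho+\int q_1'\zeta'+k^2\int q\zeta+2\int\frac{\rho q_1\zeta}V\Big|
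\lesssim b^{-1/2}P.
\]
The last three terms on the left are $O(b^{-1/2}Z^{1/2})$ by \eqref{q1} and \eqref{pv}, and
$\int_{-b}^b\rho\ge b$.

In both cases $|\alpha|b^{3/2}\lesssim Z^{1/2}$. Hence $|q|_1^2\lesssim Z$, that is,
$|q|_1\lesssim P\le N+K_0^{-2/3}|q|_1$. Taking $K_0$ large gives $|q|_1\lesssim N$, and the
lemma follows.
\end{proof}

The next lemma bounds the slip velocity on the walls.

\begin{lemma}\label{trace}
In Lemma \ref{damping}, suppose that $h=0$, $\eps\le\frac18$ and $\eps k^3\le2$. Put
$\lambda=1-\mu$ and $\sigma=(1+k|\lambda|)^{-3/4}$. Then $|\psi'(\pm1)|\lesssim\sigma N$.
\end{lemma}
\begin{proof}
If $|\lambda|\ge2$, multiplication by $1/V$ has norm $O(|\lambda|^{-1})$ for $|\cdot|_1$, and
hence for $|\cdot|_{-1}$. Since $w=(g+2\psi)/V$, Lemma \ref{damping} improves to
$(1+|\lambda|)|\psi|_1\lesssim N$ for all $\lambda$.

By symmetry it suffices to treat $y=1$. Let $z=1-y$, $\delta=\eps^{1/3}\le2/k$ and
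$r=\frac12\delta\sigma^{2/3}\le1/k$. Let $\eta(z)$ be a cutoff equal to $1$ for $z\le\frac18$
and to $0$ for $z\ge\frac14$. Put $\zeta=(e^{-kz}-e^{-z/r})\eta\in H^1_0$. We have
\[
\Big|\psi'(1)-\int we^{-kz}\eta\Big|\lesssim ke^{-k/8}\|\psi\|\lesssim\sigma N,\qquad
\int|w|e^{-z/r}\lesssim r^{3/2}\|w'\|\lesssim\sigma N.
\]
With $\rho=\rho_0(V/\delta)$, it remains to estimate
\[
\int w\zeta=\int(1-\rho)w\zeta+\int\frac{g\rho\zeta}V+2\int\frac{\rho\psi\zeta}V
=:I_1+I_2+2I_3 .
\]
All integrals are over $0\le z\le\frac14$. There $\frac32\le|V'|\le2$ and $|V-\lambda|\le2z$,
so $1+k|\lambda|\le(1+2kz)(1+k|V|)$. Consequently
\begin{equation}\label{weight}
e^{-kz/2}\lesssim\sigma(1+k|V|)^{3/4}\lesssim\sigma(1+|V|/\delta)^{3/4}.
\end{equation}

The integrand of $I_1$ is supported in a set of measure $O(\delta)$. On this set
$|\zeta|\lesssim\sigma$, and $\delta|w|\lesssim N$ by Lemmas \ref{point} and \ref{damping}.
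So $|I_1|\lesssim\sigma N$.

For $I_2$, we use
\[
|\rho\zeta/V|_1\lesssim\Big\|\frac{e^{-kz}}{(|V|+\delta)^2}\Big\|
+\Big\|\frac{ke^{-kz}}{|V|+\delta}\Big\|+\Big\|\frac{r^{-1}e^{-z/r}}{|V|+\delta}\Big\|,
\]
with norms over $z\le\frac14$. The first two terms are $O(\sigma\delta^{-3/2})$ by
\eqref{weight}. Since $\frac12\delta\sigma^{-4/3}\le|\lambda|+\delta\le(|V|+\delta)(1+z/r)$,
the third is $O(r^{-1/2}\delta^{-1}\sigma^{4/3})=O(\sigma\delta^{-3/2})$. As
$|g|_{-1}\le\delta^{3/2}N$, we get $|I_2|\lesssim\sigma N$.

In $I_3$ we use the variable $s=V$, and let $G(s)=\psi\zeta/|V'|$, extended by zero to a
function in $H^1(\R)$. Put $Q=|\psi'|+|\psi|/z$, so that $\|Q\|\lesssim N$ by Hardy's
inequality. From $(1+kz)|\zeta|+z|\zeta'|\lesssim e^{-kz/2}$ and \eqref{weight}, we get
$|G'|+k|G|\lesssim\sigma(1+k|s|)^{3/4}Q$. Since $\rho_0(s/\delta)/s$ is odd,
\[
|I_3|\le\int_{|s|<1/k}\frac{|G(s)-G(0)|}{|s|}\,ds+\int_{|s|>1/k}\frac{|G(s)|}{|s|}\,ds
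\lesssim\sigma\|Q\|\lesssim\sigma N.\qedhere
\]
\end{proof}

\subsection{Boundary layers for the Orr-Sommerfeld equation}
The operator $B=iAk(U+2\Delta_k^{-1})$ is bounded and skew-adjoint on $L^2(\I)$. For
$\tau\in\R$, put $\eps=(Ak)^{-1}$ and $\mu=1+\eps\tau$. Then
\begin{equation}\label{dict}
(i\tau+B)w=-i\eps^{-1}(Vw-2\psi),\qquad k|\lambda|=|\tau|/A,\qquad\eps k^3=k^2/A.
\end{equation}
We quote one fact about the Airy function, which goes back to Romanov \cite{Rom}.

\begin{lemma}[{\cite[Lemmas 8.1 and 8.2]{CLWZ}}]\label{airy}
The function $\mathcal A(\xi)=\int_{e^{i\pi/6}\xi}^\infty{\rm Ai}(s)\,ds$ has no zero in
$\{{\rm Im}\,\xi\le0\}$. For some $c_1>0$, it satisfies there
\[
|\mathcal A'/\mathcal A|\lesssim1+|\xi|^{1/2},\qquad
{\rm Re}(\mathcal A'/\mathcal A)\le-c_1(1+|\xi|^{1/2}).
\]
\end{lemma}

\begin{lemma}\label{layer}
There is $A_0\ge8$ such that, for $A\ge A_0$, $1\le k^2\le2A$, $\tau\in\R$ and
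$a=(a_+,a_-)\in\mathbb C^2$, the problem
\[
(i\tau-\Delta_k+B)w=0,\qquad\psi'(\pm1)=a_\pm
\]
has exactly one solution. It satisfies $\|w\|\lesssim(A+|\tau|)^{1/4}|a|$ and
$\|(\psi',k\psi)\|_{L^\infty}\lesssim|a|$.
\end{lemma}
\begin{proof}
Let $z=1-y$, $L=(2Ak)^{1/3}$, $\xi=(\tau-ik^2)/L^2$ and $\Lambda=L(1+|\xi|)^{1/2}$. Then
$k\le L\le\Lambda\lesssim(A+|\tau|)^{1/2}$. Define
\[
Y(z)=\mathcal A(\xi+Lz)/\mathcal A(\xi),\qquad W=-\partial_zY.
\]
Airy's equation gives $(i\tau-\Delta_k+2iAkz)W=0$. We have $|\xi+s|\ge|\xi|/2$ on at least a
third of any interval $0\le s\le Lz$. So Lemma \ref{airy} implies, for some $c_2>0$ and all
$z\ge0$,
\[
|Y|\le e^{-2c_2\Lambda z},\qquad|W|\lesssim\Lambda e^{-c_2\Lambda z}.
\]
In particular, $I_W=\int_0^\infty We^{-kz}dz=1-k\int_0^\infty Ye^{-kz}dz$ satisfies
$|I_W|\ge1-k/(k+2c_2\Lambda)\gtrsim1$.

Let $\psi_W=\Delta_k^{-1}W$ and $S(z)=\sinh(kz)/\sinh(2k)$. By convexity,
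$0\le S\le z/2$ on $[0,2]$. Hence
\begin{equation}\label{Wtrace}
\psi_W'(1)=\int_0^2W(e^{-kz}-e^{-2k}S)\,dz=I_W+O(\Lambda^{-1}),\qquad
\psi_W'(-1)=-\int_0^2WS\,dz=O(\Lambda^{-1}).
\end{equation}

Since $U=2z-z^2$, we have $(i\tau-\Delta_k+B)W=i\eps^{-1}(2\psi_W-z^2W)$. By the Lax-Milgram
theorem, there is $w_e\in H_0^1$ such that $w_+=W+w_e$ solves the homogeneous equation. With
$\psi_e=\Delta_k^{-1}w_e$, \eqref{dict} gives
\[
Vw_e-2\psi_e=g+2h,\qquad g=i\eps\Delta_kw_e-z^2W,\qquad h=\psi_W.
\]
By Hardy's inequality,
\[
|\psi_W|_1\lesssim\|zW\|\lesssim\Lambda^{-1/2},\qquad
\eps^{-1/2}|z^2W|_{-1}\lesssim L^{3/2}\|z^3W\|\lesssim\Lambda^{-1}.
\]
As $B$ is skew-adjoint, the energy identity for $w_e$ gives
\[
\eps|w_e|_1^2\le2|\psi_W|_1|\psi_e|_1+|z^2W|_{-1}|w_e|_1.
\]
So the quantity $N$ of Lemma \ref{damping} obeys
$N^2\lesssim\Lambda^{-1/2}|\psi_e|_1+\Lambda^{-1}$, and that lemma yields
$|\psi_e|_1\lesssim N\lesssim\Lambda^{-1/2}$. By \eqref{ell},
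\[
\|w_e\|\lesssim\eps^{-1/4}\Lambda^{-1/2}\lesssim\Lambda^{1/4},\qquad
\|(\psi_e',k\psi_e)\|_{L^\infty}\lesssim\Lambda^{-1/8}.
\]
Together with $\|W\|\lesssim\Lambda^{1/2}$ and $\|W\|_{L^1}\lesssim1$, this shows
$\|w_+\|\lesssim\Lambda^{1/2}$ and $\|(\psi_+',k\psi_+)\|_{L^\infty}\lesssim1$.

A second solution is $w_-(y)=w_+(-y)$. By \eqref{Wtrace}, the values $\psi'(\pm1)$ of $w_+$ and
$w_-$ form the matrix ${\rm diag}(I_W,-I_W)+O(\Lambda^{-1/8})$. Its inverse is bounded when
$A_0$ is large. This proves existence and the bounds. Finally, a solution with $w(\pm1)=0$
vanishes by the energy identity. So the solution space has dimension at most two, it is
spanned by $w_\pm$, and uniqueness follows.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}
Extend $f$ by zero and take $T=\infty$. The zero mode satisfies $u_0^2=0$ and
$(\partial_t-\partial_y^2)u_0^1=f_0^1$ with Dirichlet conditions, so its bound is classical. By
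conjugation and Plancherel's theorem, it remains to prove, for integers $k\ge1$,
\begin{equation}\label{mode}
(Ak)^{1/4}\|\omega_k\|_{L^2L^2}+k^{1/2}\|u_k\|_{L^\infty L^\infty}
\lesssim D:=\|\omega_k(0)\|+\|f_k\|_{L^2L^2}.
\end{equation}
We have $\|\omega_k\|=|u_k|_1\ge k\|u_k\|$ and
\begin{equation}\label{energy}
\tfrac12\tfrac{d}{dt}\|u_k\|^2+\|\omega_k\|^2\le A\|u_k\|^2+\|f_k\|\|u_k\|.
\end{equation}

\noindent$\bullet$ \textbf{Case 1}: $k^2\ge2A$.

By \eqref{energy}, $k^2\|u_k\|_{L^2L^2}\le k\|\omega_k\|_{L^2L^2}\lesssim D$. This bounds the
first term of \eqref{mode}. Let $\mathcal Su_k=-\Delta_ku_k+(ik\pi_k,\pi_k')$ be the Stokes
operator. The $H^2$ estimate for the Stokes system on $\Omega$ gives
$k\|u_k'\|+k\|\pi_k\|\lesssim\|\mathcal Su_k\|$. Integrating by parts,
\[
|{\rm Re}\langle ikUu_k,\mathcal Su_k\rangle|
\le2k\|u_k\|(\|u_k'\|+\|\pi_k\|)\lesssim\|u_k\|\|\mathcal Su_k\|.
\]
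Testing \eqref{lin} with $\mathcal Su_k$ therefore gives
$\frac d{dt}\|\omega_k\|^2\lesssim A^2\|u_k\|^2+\|f_k\|^2$. Hence
$\|\omega_k\|_{L^\infty L^2}\lesssim D$, and \eqref{ell} bounds the second term of \eqref{mode}.

\smallskip
\noindent$\bullet$ \textbf{Case 2}: $k^2<2A$.

\emph{Step 1: spectral stability.} Let $k$ vary in the real interval $[1,\sqrt{2A}]$. The
numbers $\varsigma$ for which the homogeneous problem has a solution $e^{\varsigma t}u_k(y)\ne0$
are the zeros of the characteristic determinant of a fourth-order ODE. This determinant is
entire in $\varsigma$ and jointly continuous in $(\varsigma,k)$. By the energy identity, its zeros
satisfy ${\rm Re}\,\varsigma\le A-k^2$ and $|{\rm Im}\,\varsigma|\le A(k+1)$. So there is none in
${\rm Re}\,\varsigma\ge0$ when $k^2=2A$. By Lemma \ref{layer}, there is none on the imaginary axis
for any of these $k$. By the argument principle, there is none in ${\rm Re}\,\varsigma\ge0$ for
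any of these $k$.

The generator is a bounded perturbation of the Stokes operator, so it has compact resolvent and
its semigroup is analytic. The semigroup therefore decays exponentially. We retain only that
$\omega_k\in L^2(0,\infty;L^2)$.

\emph{Step 2: the Navier-slip part.} Define $w$ for all $t\in\R$ by $w(0)=\omega_k(0)$,
$w(t,\pm1)=0$ and
\[
(\partial_t+B)w=\Delta_kw+\partial_yf^1_k-ikf^2_k\quad(t>0),\qquad
(\partial_t+B)w=-\Delta_kw\quad(t<0).
\]
Both problems are well posed in their directions of time. Their energy identities give
$w\in C(\R;L^2)$ and
\[
\sup_t\|w\|^2+\int_\R\big(|w|_1^2+|(\partial_t+B)w|_{-1}^2\big)\,dt\lesssim D^2.
\]
Take the Fourier transform in $t$. By \eqref{dict}, Lemmas \ref{damping} and \ref{trace} apply
to $\hat w(\tau)$ with $h=0$ and $N=\eps^{1/2}(|\hat w|_1+|(i\tau+B)\hat w|_{-1})$. With
$\psi=\Delta_k^{-1}w$ and $a_\pm(t)=\psi'(t,\pm1)$, they give
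\begin{equation}\label{slipest}
\int_\R|\psi|_1^2\,dt+\int_\R(1+|\tau|/A)^{3/2}|\hat a(\tau)|^2\,d\tau\lesssim\eps D^2.
\end{equation}
By \eqref{ell}, $\|w\|_{L^2L^2}\lesssim\eps^{1/4}D$ and
$\|(\psi',k\psi)\|_{L^\infty L^\infty}\lesssim k^{-1/2}D$. So $w$ and its velocity obey
\eqref{mode}.

\emph{Step 3: the boundary layers.} Since $u(0)\in H_0^1$, we have $a(0)=0$. Multiplication by
$1_{t>0}$ is bounded on the subspace of $H^{3/4}(\R)$ of functions vanishing at $0$
\cite[Chapter 1, \S11]{LM}. Applying this to $a(t/A)$, we see that the bound on $\hat a$ in
\eqref{slipest} also holds for $a^*=1_{t>0}a$.

The function $w^b=1_{t>0}(\omega_k-w)$ belongs to $C(\R;L^2)\cap L^2(\R;L^2)$. It solves
$(\partial_t-\Delta_k+B)w^b=0$ in $\R\times\I$, and $\psi^b=\Delta_k^{-1}w^b$ satisfies
$\partial_y\psi^b(t,\pm1)=-a_\pm^*(t)$. Lemma \ref{layer} applies to its Fourier transform for
almost every $\tau$. Therefore
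\begin{align*}
\|w^b\|_{L^2L^2}&\lesssim\|(A+|\tau|)^{1/4}\widehat{a^*}\|_{L^2}
\lesssim A^{1/4}\eps^{1/2}D\le(Ak)^{-1/4}D,\\
\|(\partial_y\psi^b,k\psi^b)\|_{L^\infty L^\infty}&\lesssim\|\widehat{a^*}\|_{L^1}
\lesssim A^{1/2}\eps^{1/2}D=k^{-1/2}D.
\end{align*}
This proves \eqref{mode}.\qed

\subsection{Proof of Proposition \ref{mixing}}
We may assume that $1/\delta$ is an integer. Modes with $|k|\delta>1$ satisfy
$\|f_k\|\le\delta\|kf_k\|$, so let $K<|k|\le1/\delta$. Divide $\I$ into the intervals
$Q=(l\delta,(l+1)\delta)$, whose midpoints satisfy $|y_Q|\ge\delta/2$. Choose
$0\le\theta\in C_c^\infty(Q)$, even about $y_Q$, with $\int\theta=1$ and
$|\theta^{(i)}|\lesssim\delta^{-1-i}$ for $i\le2$. Put
\[
U_Q=\int U\theta,\qquad F=e^{ik(AU_Qt+\int^t\beta)}f_k,\qquad
a=\int F\theta,\qquad b=\delta\int F\theta'.
\]
With $e_Q=\delta^{1/2}\|F'\|_{L^2(Q)}$, we have $|F-a|\le e_Q$ on $Q$ and $|b|\lesssim e_Q$.

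Let $\kappa=Ak\delta\int(U-U_Q)\theta'=2Ak\delta y_Q$. Then $|\kappa|\ge AK\delta^2$, and
$A|k||U-U_Q|\lesssim|\kappa|$ on $Q$. Since $\int(U-U_Q)\theta=0$, the equation gives
\[
\dot a=O(r_Q),\qquad\dot b=-i\kappa a+O(r_Q),\qquad
r_Q=|\kappa|e_Q+\delta^{-3/2}\|G_k\|_{L^2(Q)}.
\]
Hence $\frac d{dt}{\rm Im}(b\bar a)=-\kappa|a|^2+O\big((|a|+e_Q)r_Q\big)$. Integrate this over
$J=[t_0,t_1]$, and use Young's inequality, $|ab|\lesssim\delta^{-1}\|F\|_{L^2(Q)}^2$ and
$\|F\|^2_{L^2(Q)}\lesssim\delta(|a|^2+e_Q^2)$. The result is
\[
\int_J\|f_k\|_{L^2(Q)}^2\lesssim
\int_J\Big(\delta^2\|f_k'\|_{L^2(Q)}^2+\frac{\|G_k\|^2_{L^2(Q)}}{(AK\delta^3)^2}\Big)
+\frac{\|f_k(t_0)\|^2_{L^2(Q)}+\|f_k(t_1)\|^2_{L^2(Q)}}{AK\delta^2}.
\]
Summing over $Q$ and $k$ completes the proof.\qed

\section{A priori estimates}\label{s4}
In this section $(n,u)$ solves \eqref{sys} on $[0,T]$ with admissible data.

\subsection{Velocity estimates}\label{s41}
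Define
\[
\Theta=\|u_\ini\|_{H^1}+\sup_{s\in\R}\|\nt\nabla\phi\|_{L^2((s,s+1)\cap(0,T);L^2)}.
\]

\begin{lemma}\label{velocity}
In case \eqref{slip}, $\|\tilde u\|_{L^\infty L^8}\lesssim\Theta$. In case \eqref{noslip}, the
same holds if $A\ge A_0$ and $\Theta\le c_0A^{1/4}$, where $c_0>0$ is an absolute constant.
\end{lemma}
\begin{proof}
In case \eqref{slip}, $\omega$ vanishes on the walls and
\[
\partial_t\omega+v\cdot\nabla\omega+2A\partial_x\Delta^{-1}\omega-\Delta\omega
=\partial_y(\nt\partial_x\phi)-\partial_x(\nt\partial_y\phi).
\]
The operators $v\cdot\nabla$ and $\partial_x\Delta^{-1}$ are skew-symmetric, a cancellation used
in \cite{CEW,DL1}. Thus $\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le\|\nt\nabla\phi\|^2$.
Since $\|\nabla\omega\|\ge\|\omega\|$, we obtain
$\|\tilde u\|_{H^1}\lesssim\|\omega\|\lesssim\Theta$.

Now assume \eqref{noslip}. We have $u\cdot\nabla u=\frac12\nabla|u|^2+\omega\,(u^2,-u^1)$, and
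$\omega_0\,(0,-u_0^1)$ is a gradient. So, modulo gradients, $u\cdot\nabla u$ equals a field
$\mathcal N$ with $|\mathcal N|\le|u||\omega_{\neq}|+|u_{\neq}||\omega_0|$.

For $s\in\R$ let $\vartheta_s(t)=e^{-\gamma|t-s|}$. Then $\vartheta_su$ solves \eqref{lin} with
force $\vartheta_s(\nt\nabla\phi-\mathcal N)+\vartheta_s'u$. As
$\|\vartheta_s'u\|_{L^2L^2}\lesssim\gamma\|\vartheta_su\|_X$, we can fix a small absolute
$\gamma>0$ so that Proposition \ref{linear} gives
\[
\|\vartheta_su\|_X\lesssim\Theta+\|\vartheta_s\mathcal N\|_{L^2L^2}
\]
on every interval $(0,T')\subset(0,T)$. Let $\mathcal Z(T')=\sup_s\|\vartheta_su\|_X$. Choosing
$s=t$ and using $H^{1/2}(\T)\subset L^8(\T)$, we get
\begin{equation}\label{L8}
\sup_{t\le T',\,y\in\I}\|u(t,\cdot,y)\|_{L^8(\T)}+\|\omega_0\|_{L^\infty L^2}\lesssim\mathcal Z.
\end{equation}
Moreover $H^{1/4}(\T)\subset L^4(\T)$, and $\|u_k\|_{L^\infty}\lesssim\|\omega_k\|$ by
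\eqref{ell}. Hence
\[
\|\vartheta_s\mathcal N\|_{L^2L^2}^2\lesssim
\mathcal Z^2\sum_{k\ne0}|k|^{1/2}\|\vartheta_s\omega_k\|^2_{L^2L^2}\le A^{-1/2}\mathcal Z^4 .
\]
So $\mathcal Z\le C\Theta+CA^{-1/4}\mathcal Z^2$. The function $\mathcal Z$ is continuous and
$\mathcal Z(0+)\le C\Theta$, because $u\in C([0,T];H^1)$, $|k|\|u_k\|_{L^\infty}^2\lesssim
\|\omega_k\|^2$, and the weights are uniformly Lipschitz. For $c_0=1/(8C^2)$, a continuity
argument gives $\mathcal Z(T)\le2C\Theta$. The claim follows from \eqref{L8}.
\end{proof}

\subsection{Density estimates}
As in \cite{KX}, we argue by repeated reduction of the $L^2$ norm. Here each step takes place
at the natural scale of the solution.

\begin{lemma}\label{step}
There are constants $\Gamma,R_*\ge1$ and $\eta\in(0,1)$, depending only on $m$, $M$ and
$\max|\chi_j|$, with the following property. Suppose that $R\ge R_*$, $\|n(t_0)\|\le R$ and
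\begin{equation}\label{small}
R^3+R^{9/4}\|\tilde u\|_{L^\infty(0,T;L^8)}\le\eta^5A.
\end{equation}
Then, on $J=[t_0,t_0+\Gamma R^{-2}]\cap[0,T]$,
\begin{equation}\label{Y}
\|n\|_{L^\infty L^2}^2+\|\nabla n\|_{L^2L^2}^2\le4R^2.
\end{equation}
If $t_0+\Gamma R^{-2}\le T$, then $\|n(t_1)\|\le R/2$ for some $t_1$ in the second half of $J$.
\end{lemma}
\begin{proof}
We first derive the last assertion from \eqref{Y}. Some $t_1$ in the second half of $J$ has
$\|\nabla n(t_1)\|^2\le8R^4/\Gamma$. Nash's inequality gives
\[
\|n(t_1)\|^4\lesssim M^2\|\nabla n(t_1)\|^2+M^4\lesssim R^4/\Gamma+1.
\]
So $\|n(t_1)\|\le R/2$ if $\Gamma$ and $R_*$ are large. This fixes $\Gamma$, and the constants
below may depend on it.

By continuity, it suffices to assume \eqref{Y} on an initial subinterval of $J$ and to improve
$4R^2$ to $2R^2$ there. On that subinterval,
\begin{equation}\label{norms}
\|n\|_{L^2L^2}\lesssim1,\qquad\|n\|_{L^\infty L^2}+\|n\|_{L^2H^1}\lesssim R.
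\end{equation}
Under either boundary condition, $\|c\|_{L^3}\le\|\nt\|_{L^3}$ and
\begin{equation}\label{nenergy}
\frac d{dt}\|n\|^2+2\|\nabla n\|^2=\sum_j\chi_j\int n_j^2(\nt-c)\lesssim\|n\|_{L^3}^3.
\end{equation}
Let $K=\eta R$, and enlarge $R_*$ so that $K\ge1$. The anisotropic Ladyzhenskaya inequality gives
\[
\|f\|_{L^3}^3\le\|f\|\|f\|_{L^4}^2\lesssim
\|f\|^2(\|f\|+\|\partial_xf\|)^{1/2}(\|f\|+\|\partial_yf\|)^{1/2}.
\]
Together with \eqref{norms}, this yields
\begin{align*}
\int\|n^{\le K}\|_{L^3}^3\,dt&\lesssim K^{1/2}\|n\|_{L^\infty L^2}\|n\|_{L^2L^2}^{3/2}
\|n\|_{L^2H^1}^{1/2}\lesssim\eta^{1/2}R^2,\\
\int\|n^{>K}\|_{L^3}^3\,dt&\lesssim R^2\|n^{>K}\|_{L^2L^2}.
\end{align*}

Each $n_j$ satisfies the equation of Proposition \ref{mixing} with
$G=\nabla n_j-\chi_jn_j\nabla c-\tilde un_j$. By elliptic regularity and the mass bound,
\[
\|\nabla c\|_{L^4}\lesssim\|c\|_{W^{2,4/3}}\lesssim\|n\|_{L^{4/3}}\lesssim R^{1/2}.
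\]
By \eqref{norms} and the Gagliardo-Nirenberg inequality, $\|n\|_{L^2L^4}\lesssim R^{1/2}$ and
$\|n\|_{L^2L^{8/3}}\lesssim R^{1/4}$. Therefore
\[
\|G\|_{L^2L^2}\lesssim R+R^{1/4}\|\tilde u\|_{L^\infty L^8}\le\eta^5AR^{-2}.
\]
Proposition \ref{mixing} with $\delta=\eta/R$ now gives
\[
\|n^{>K}\|_{L^2L^2}\lesssim\eta+\frac{R^2\|G\|_{L^2L^2}}{A\eta^4}
+\Big(\frac{R^3}{A\eta^3}\Big)^{1/2}\lesssim\eta.
\]
Integrating \eqref{nenergy}, we bound the left side of \eqref{Y} by
$(\frac32+C\eta^{1/2})R^2$. This is at most $2R^2$ when $\eta$ is small.
\end{proof}

\begin{lemma}\label{density}
There is $C_1$, depending only on $m$, $M$ and $\max|\chi_j|$, such that if $A\ge C_1E^3$ and
\eqref{boot} holds, then $\|n(t)\|\le C_1\min\{E,1+t^{-1/2}\}$ on $(0,T]$.
\end{lemma}
\begin{proof}
Put $R_i=R_*\max\{2^{-i}E,1\}$. For large $C_1$, every $R_i$ satisfies \eqref{small}. Starting
from $t_0=0$, Lemma \ref{step} produces times $t_i$ with
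\[
\|n(t_i)\|\le R_i,\qquad\tfrac12\Gamma R_i^{-2}\le t_{i+1}-t_i\le\Gamma R_i^{-2}.
\]
Finitely many of the intervals $J_i=[t_i,t_i+\Gamma R_i^{-2}]\cap[0,T]$ cover $[0,T]$, and
$\|n\|\le2R_i\le2R_*E$ on $J_i$. If $R_i>R_*$, summing a geometric series shows that
$t\le\frac43\Gamma R_i^{-2}$ on $J_i$. So in all cases $R_i\lesssim1+t^{-1/2}$ on $J_i$.
\end{proof}

\section{Proof of Proposition \ref{main}}\label{s5}
Take $C_*\ge\max\{C_1,A_0\}$. Lemma \ref{density} gives \eqref{bound}, with the constant $C_1$.
Integrating its square over intervals of length one, we get
\[
\Theta\lesssim\|u_\ini\|_{H^1}+(1+\log E)^{1/2}\lesssim\|u_\ini\|_{H^1}+E^{3/4}.
\]
Under the assumption of Theorem \ref{thm1}, this gives $\Theta^4\lesssim A/C_*$, so
$\Theta\le c_0A^{1/4}$ for large $C_*$. Hence Lemma \ref{velocity} applies under either boundary
condition, and
\[
E^{9/4}\|\tilde u\|_{L^\infty L^8}\lesssim E^{9/4}\|u_\ini\|_{H^1}+E^3\lesssim A/C_*.
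\]
In the non-slip case, the last step uses Young's inequality
$E^{9/4}\|u_\ini\|_{H^1}\le E^3+\|u_\ini\|_{H^1}^4$. The implicit constants do not depend on
$C_*$. So for large $C_*$ the left side is at most $A/(2C_1)$. This proves Proposition
\ref{main}, and with it Theorems \ref{thm1} and \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm3}}\label{s6}
We use the localized second moment of Nagai \cite{Nagai}, at the scale $r=A^{-1/3}$ and in the
frame moving with the centre line. Let $\xi=(x-At,y)/r$, with $x-At$ taken in $(-\pi,\pi]$. Fix
$0\le n_*\in C_c^\infty(\R^2)$ of mass $M$, supported in $|\xi|\le\theta$, where
$\theta\in(0,1)$ will be chosen independently of $A$. Take
\[
n_{1,\ini}=r^{-2}n_*(\xi),\qquad n_{j,\ini}=0\ \ (j\ge2),\qquad u_\ini=0.
\]
Then $E^3\le CA$, and $n_j\equiv0$ for $j\ge2$.

Suppose that (i) or (ii) fails, so that $T_*>r^2$. In case (i), $u\equiv0$. In case (ii),
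$\|n\|\le A^{1/2}$ on $[0,r^2]$, so $\Theta\lesssim A^{1/6}\le c_0A^{1/4}$ there for large $A$.
Also $|\beta(t)|\lesssim t$, since $\frac d{dt}\int u^1=\int n_1\partial_x\phi$ under
\eqref{slip}. Lemma \ref{velocity} gives $\|u\|_{L^8}\lesssim A^{1/6}$, and interpolation gives
$\|n_1\|_{L^{8/7}}\lesssim A^{1/8}$. In both cases, therefore,
\begin{equation}\label{drift}
r\int|u|n_1\lesssim A^{-1/3+1/6+1/8}=A^{-1/24}\qquad\text{on }[0,r^2].
\end{equation}

Let $\Psi(\xi)$ be smooth, radial and nondecreasing in $|\xi|$, equal to $|\xi|^2$ for
$|\xi|\le1$ and to $2$ for $|\xi|\ge2$. Let $M_r(t)$ be the mass in $\{|\xi|\le1\}$, and put
\[
\mathcal I(t)=2M-\int_\Omega(2-\Psi(\xi))\,n_1 .
\]
Since $\int n_1\le M$, we have $\mathcal I\ge\int\Psi n_1$ and $\mathcal I\ge M-M_r\ge0$. Also
$\mathcal I(0)\le M\theta^2$. Since $Ar^3=1$,
\[
r^2\mathcal I'=\int n_1\Delta\Psi-\int n_1\xi_2^2\,\partial_1\Psi
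+r\int n_1u\cdot\nabla\Psi+\chi_1r\int n_1\nabla c\cdot\nabla\Psi ,
\]
where $\Psi$ is differentiated in $\xi$. The first term is at most $4M+C\mathcal I$. The second
is $O(\mathcal I)$, because $|\xi_2^2\partial_1\Psi|\lesssim\Psi$. The third is controlled by
\eqref{drift}.

For the last term, let $\mathcal B$ be the disc of radius $\frac12$ centred at $(At,0)$. Away from
the walls, the gradient of the Green function of $1-\Delta$ differs from that of the Newtonian
kernel by a bounded function. So, on the support of $\nabla\Psi$,
\[
r\nabla c=-\frac1{2\pi}\int_{\mathcal B}\frac{\xi-\xi'}{|\xi-\xi'|^2}\,n_1'+O(r),
\]
where primes denote values at the point of integration. By symmetrization, the last term equals
\[
-\frac{\chi_1}{4\pi}\iint_{\mathcal B\times\mathcal B}
\frac{(\nabla\Psi(\xi)-\nabla\Psi(\xi'))\cdot(\xi-\xi')}{|\xi-\xi'|^2}\,n_1n_1'+O(r).
\]
The quotient is bounded, and it equals $2$ when $|\xi|,|\xi'|\le1$. So this expression is at most
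$-\chi_1M^2/(2\pi)+C\mathcal I+Cr$. With $\kappa_0=\chi_1M^2/(2\pi)-4M>0$, we conclude that
\[
r^2\mathcal I'\le-\kappa_0+C_2\mathcal I+CA^{-1/24}\qquad\text{on }[0,r^2],
\]
where $C_2\ge1$ does not depend on $\theta$. Choose $\theta$ with $C_2M\theta^2<\kappa_0/4$, and
let $A$ be so large that the last term is below $\kappa_0/4$. Then $\mathcal I$ decreases and
$r^2\mathcal I'\le-\kappa_0/2$. Hence $\mathcal I(r^2)\le M\theta^2-\kappa_0/2<0$, a
contradiction.\qed

\end{document}
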